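\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\df}{\operatorname{def}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}: }
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\begin{document}

\title{Minimum Maximal Matchings in Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the classification of equimatchable regular graphs, every connected $r$-regular graph of order $n>2r+1$, where $r\ge3$, has a maximal matching which misses at least two vertices. Baste, F\"urst, Henning, Mohr and Rautenbach conjectured that some maximal matching misses at least $\frac n{2r}-1$ vertices, and proved a bound of order $n/r^2$. We show that their conjecture is false for every even $r\ge 8$, but asymptotically true: some maximal matching misses at least $\frac{n-2r}{(2+o(1))r}$ vertices as $r\to\infty$, and the constant $2$ is best possible. We also obtain the bound $\frac{n-2r}{4r}$ for every $r$, and disprove a conjecture of Cames van Batenburg on cubic graphs.
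\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ be a graph and $X,Y\subseteq V(G)$. We write $G[X]$ for the subgraph induced by $X$, $e(X)$ for its number of edges, and, if $X\cap Y=\emptyset$, $e(X,Y)$ for the number of edges between $X$ and $Y$. Let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N[X]=X\cup N(X)$.

A matching \emph{covers} the ends of its edges and \emph{misses} all other vertices. It is \emph{maximal} if the vertices it misses form an independent set. The least size of a maximal matching is the \emph{edge domination number} $\gamma_e(G)$. Thus
$$u(G):=|V(G)|-2\gamma_e(G)$$
is the largest number of vertices missed by a maximal matching. A graph is \emph{equimatchable} if its maximal matchings all have one size, and \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

The question of how small a maximal matching can be goes back to Gr\"unbaum \cite{Gr}. The graphs with $u(G)=0$ were found by Sumner in 1979.

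\begin{theorem}[\cite{Su}]\label{sumner}
A connected graph $G$ has $u(G)=0$ if and only if $G$ is $K_{2t}$ or $K_{t,t}$ for some $t\ge1$.
\end{theorem}

Among connected regular graphs, the equimatchable ones are exactly those with $u(G)\le1$ \cite{Ak}. Their classification was begun by Akbari et al.\ \cite{Ak} and finished by Zhao, Zheng, Dong, Li and Ma \cite{Zh}. For even $r$, let $F_r$ arise from $K_{r,r}$ by subdividing $r/2$ disjoint edges and identifying the new vertices.

\begin{theorem}[\cite{Ak,Zh}]\label{class}
Let $G$ be a connected equimatchable $r$-regular graph with $r\ge5$. Then $G$ is $K_{r+1}$, $K_{r,r}$, $F_r$, or a graph of odd order with independence number $2$.
\end{theorem}

These graphs have at most $2r+1$ vertices. The general problem is to determine how large a connected $r$-regular graph can be when $u(G)$ is given. Baste, F\"urst, Henning, Mohr and Rautenbach proposed the following answer in 2019.

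\begin{conjecture}[\cite{Ba}]\label{conj}
If $G$ is a connected $r$-regular graph of order $n$ and $r\ge3$, then $\gamma_e(G)\le\frac{2r-1}{4r}n+\frac12$. Equivalently, $u(G)\ge\frac{n-2r}{2r}$.
\end{conjecture}

Let $\lambda(r)$ be the least $\lambda$ such that $u(G)\ge (n-2r)/\lambda$ for every connected $r$-regular graph $G$, where $n=|V(G)|$. Conjecture~\ref{conj} says that $\lambda(r)\le2r$. Its authors proved a quadratic bound, which to our knowledge has not been improved for any $r\ge4$.

\begin{theorem}[\cite{Ba}]\label{old}
For every $r\ge3$, $\lambda(r)\le(r-1)(2r-1)$.
\end{theorem}

Cames van Batenburg \cite{Ca} proved Conjecture~\ref{conj} for $r=3$. He also showed that the extremal graphs predicted in \cite{Ba} are in general not extremal, and conjectured that connected cubic graphs satisfy $\gamma_e(G)\le\frac7{18}n+\frac23$.

Our main results are the following two theorems.

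\begin{theorem}\label{main}
Let $G$ be a connected $r$-regular graph of order $n$, where $r\ge3$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is an $r_0$, depending only on $\varepsilon$, such that $u(G)\ge\frac{n-2r}{(2+\varepsilon)r}$ whenever $r\ge r_0$.
\item For every $r$, $u(G)\ge\frac{n-2r}{4r}$.
\item If $G$ is $r$-edge-connected, then $u(G)\ge\frac{n-2r}{2r+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{examples}
For every $r\ge3$ there are infinitely many connected triangle-free $r$-regular graphs $G$ with $u(G)\le|V(G)|/\mu_r$, where
$$\mu_r=2r+1-\frac{8r}{r^2+4}\quad\text{for even $r$},\qquad
\mu_r=2r-1+\frac2{r+1}\quad\text{for odd $r$}.$$
\end{theorem}

Hence $\lambda(r)\ge\mu_r$. Since $\mu_r>2r$ for even $r\ge8$ and $\mu_3=11/2$, we obtain the next statement.

\begin{corollary}\label{cor}
\begin{enumerate}
\item $\lambda(r)=(2+o(1))r$ as $r\to\infty$.
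\item Conjecture~\ref{conj} is false for every even $r\ge8$, even if $\frac12$ is replaced by any constant depending on $r$.
\item Infinitely many connected cubic graphs have $\gamma_e(G)\ge\frac9{22}n$. So the conjectured bound $\frac7{18}n+\frac23$ is false.
\end{enumerate}
\end{corollary}

The main tool is a structure theorem for arbitrary graphs, in the spirit of the Tutte--Berge formula.

\begin{theorem}\label{structure}
Every graph $G$ of maximum degree at most $r$ has a vertex set $A$ such that the components $H_1,\dots,H_q$ of $G-A$ satisfy
$$u(G)=|A|+\sum_{i=1}^q u(H_i)$$
and $|V(H_i)|\le\max\{(2r+1)u(H_i),\,2r(u(H_i)+1)\}$ for every $i$.
\end{theorem}

The closest earlier results concern equimatchable graphs. They are the decomposition of Lesk, Plummer and Pulleyblank \cite{LPP}, and the theorem of Eiben and Kotrb\v c\'ik \cite{EK} on isolating matchings, which bounds the order of a $2$-connected factor-critical equimatchable graph by $4r+1$. Our proof combines the Gallai--Edmonds theorem with the idea of growing a dominating set edge by edge, which comes from Haxell's work on independent transversals \cite{Ha}.

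Section~\ref{sec2} collects basic facts, and Section~\ref{sec3} proves Theorem~\ref{structure}. That theorem is not strong enough for Theorem~\ref{main}\,(i) when a component $H_i$ has order $O(r)$ and few edges to $A$. Such components are treated in Section~\ref{sec4}. Sections~\ref{sec5} and~\ref{sec6} prove Theorems~\ref{main} and~\ref{examples}.

\section{Properties of $u(G)$ and of maximum matchings}\label{sec2}

Let $\df(G)$ be the number of vertices missed by a maximum matching of $G$. Clearly $u$ is additive over components, and $u(G)\equiv|V(G)|\pmod2$.

\begin{lemma}\label{basic}
Let $G$ be a graph.
\begin{enumerate}
\item If $I$ is independent, then $u(G)\ge|I|-\df(G-I)$.
\item For each vertex $v$, $u(G-v)=u(G)\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Extend a maximum matching $M$ of $G-I$ to a maximal matching of $G$. Each added edge has an end in $G-I$ which $M$ misses. So at most $\df(G-I)$ vertices of $I$ become covered.

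(ii). By (i), $u(G)$ is the maximum of $|I|-\df(G-I)$ over all independent sets $I$. Deleting or restoring $v$ changes this expression by at most $1$. The result follows by parity.
\end{proof}

For a graph $F$, let $D(F)$ be the set of vertices missed by some maximum matching, $A(F)=N(D(F))\setminus D(F)$, and $C(F)$ the set of all other vertices. The components of $F[D(F)]$ are called the \emph{$D$-components} of $F$.

\begin{theorem}[Gallai--Edmonds, see \cite{LP}]\label{GE}
For every graph $F$,
\begin{enumerate}
\item each $D$-component is factor-critical;
\item each maximum matching consists of a perfect matching of $F[C(F)]$, a matching in each $D$-component missing exactly one of its vertices, and edges joining the vertices of $A(F)$ to distinct $D$-components; and
\item each nonempty $A'\subseteq A(F)$ is adjacent to more than $|A'|$ $D$-components.
\end{enumerate}
\end{theorem}

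We need three standard consequences.

\begin{corollary}\label{GEc}
Let $F$ be a graph.
\begin{enumerate}
\item For any maximum matching $M$, a vertex lies in $D(F)$ if and only if it is reached by an $M$-alternating path of even length from a vertex missed by $M$.
\item Suppose that any $q$ members of a family of $D$-components have at least $q$ neighbors in $A(F)$, for every $q$. Then some maximum matching covers all vertices of this family.
\item If $F'$ is obtained by attaching a pendant vertex $z$ to a vertex of $A(F)$, then $D(F')\subseteq D(F)\cup\{z\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take symmetric differences of maximum matchings.

For (ii), consider the bipartite graph between $A(F)$ and the $D$-components. By Hall's theorem it has a matching covering the family. Enlarge this along augmenting paths until it covers $A(F)$, and extend it inside the $D$-components and $F[C(F)]$.

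For (iii), $\{z\}$ and the $D$-components of $F$ are $|A(F)|+\df(F)+1$ odd components of $F'-A(F)$. Every matching of $F'$ misses at least $\df(F)+1$ of their vertices, while $\df(F')\le\df(F)+1$.
\end{proof}

\section{Proof of Theorem~\ref{structure}}\label{sec3}

Call a connected graph $H$ \emph{critical} if $u(H-v)=u(H)+1$ for every vertex $v$. Given $G$, take a maximal set $A$ with $u(G-A)=u(G)-|A|$. By Lemma~\ref{basic}\,(ii), every component of $G-A$ is critical. So Theorem~\ref{structure} follows from the next result.

\begin{proposition}\label{critical}
If $H=(V,E)$ is critical, has maximum degree at most $r$, and $u=u(H)$, then $|V|\le\max\{(2r+1)u,\,2r(u+1)\}$.
\end{proposition}

The proof uses the following notions.
\begin{itemize}[itemsep=0pt]
\item A \emph{frame} is a set $Z\subseteq V$ such that each component of $H[Z]$ has one or two vertices. These components are its \emph{singles} and \emph{pairs}, and $k(Z)$ is their total number.
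\item $H_Z$ is obtained from $H$ by adding, for each single or pair, a \emph{new} vertex adjacent to its one or two vertices. The new vertex of a single $x$ is denoted by $z_x$.
\end{itemize}

In any matching of $H_Z$, the vertices matched to new vertices form an independent set of $H$. Hence, by Lemma~\ref{basic}\,(i), every induced subgraph $F$ of $H_Z$ with $k$ new vertices satisfies
\begin{equation}\label{frame}
u(H[V(F)\cap V])\ge k-\df(F).
\end{equation}
In particular $\df(H_Z)\ge k(Z)-u$. We call $Z$ \emph{tight} if equality holds, and \emph{admissible} if it is tight and all its pairs lie in $D(H_Z)$.

\begin{proof}[Proof of Proposition~\ref{critical}]
The set missed by a minimum maximal matching is admissible. Choose an admissible frame $Z$ with $|D(H_Z)\cap V|$ maximum and, subject to this, with $|Z|$ minimum. Write $D,A,C$ for $D(H_Z),A(H_Z),C(H_Z)$.

The neighbors of a new vertex form a clique, so $A\subseteq V$ by Theorem~\ref{GE}\,(iii). Hence each pair lies in one $D$-component together with its new vertex. No single $x$ lies in $D$, since a matching which misses $x$ can be enlarged by $xz_x$. Thus every $D$-component either meets $V$, in which case we call it \emph{proper}, or equals $\{z_x\}$ for a single $x\in A$.

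\claim1 \emph{Every $y\in(D\cap V)\setminus Z$ is adjacent to a vertex of a pair or to at least two singles.}

Let $M$ be a maximum matching of $H_Z$ missing $y$, and let $Z'=Z\cup\{y\}$. If $y$ has no neighbor in $Z$, then $k(Z')=k(Z)+1$, and $M\cup\{yz_y\}$ shows that $\df(H_{Z'})<\df(H_Z)$. This contradicts \eqref{frame}.

Suppose that the only neighbor of $y$ in $Z$ is a single $x$. Then $Z'$ is a frame, $k(Z')=k(Z)$, and $H_{Z'}=H_Z+yz_x$. By \eqref{frame} the added edge does not increase the matching number. So $Z'$ is tight, $D\subseteq D(H_{Z'})$, and $M$ covers $z_x$. Replacing $xz_x$ by $yz_x$ shows that $x\in D(H_{Z'})$. Thus $Z'$ is admissible and contradicts the choice of $Z$. The claim holds.

\medskip
The closed neighborhood of a pair in $H$ has at most $2r$ vertices. If $H_Z$ is factor-critical, then $Z$ has no singles and $k(Z)=u+1$, so Claim 1 gives $|V|\le2r(u+1)$. Assume from now on that $H_Z$ is not factor-critical.

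\claim2 \emph{Some maximum matching of $H_Z$ covers all proper $D$-components.}

Suppose not. By Corollary~\ref{GEc}\,(ii) there is a minimal family $\mathcal Q$ of proper $D$-components whose set $A'$ of neighbors in $A$ is smaller than $\mathcal Q$. Then $|A'|=|\mathcal Q|-1$, and for each $Q_0\in\mathcal Q$ the set $A'$ can be matched onto $\mathcal Q\setminus\{Q_0\}$. Also $A'\ne\emptyset$, as $H_Z$ is connected and not factor-critical.

For $Q\in\mathcal Q$, let $t_Q$ be its number of new vertices and let $H_Q=H[V(Q)\cap V]$. Let $H'$ be obtained from $H$ by deleting $A'$ and all these $H_Q$. Then $H-A'$ is the disjoint union of $H'$ and the graphs $H_Q$.

Fix $Q_0\in\mathcal Q$. Match $A'$ onto $\mathcal Q\setminus\{Q_0\}$, match the rest of each of these components perfectly, and discard the edges at new vertices. This covers $A'$ and misses an independent set of size $t_Q$ in $H_Q$ for each $Q\neq Q_0$. Adding minimum maximal matchings of $H'$ and $H_{Q_0}$ gives
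\begin{equation}\label{e2}
u\ge u(H')+u(H_{Q_0})+\sum_{Q\ne Q_0}t_Q .
\end{equation}

Next let $F$ be obtained from $H_Z$ by deleting $A'$ and the members of $\mathcal Q$. A maximum matching of $H_Z$ matches $A\setminus A'$ to $D$-components outside $\mathcal Q$, so $\df(F)\le\df(H_Z)-1$. By \eqref{frame}, $u(H')\ge u+1-\sum_{Q\in\mathcal Q}t_Q$. With \eqref{e2}, this gives $t_{Q_0}\ge u(H_{Q_0})+1$.

The last inequality holds for every member of $\mathcal Q$. Substituting it into \eqref{e2} gives $u\ge u(H-A')+|A'|$. But criticality and Lemma~\ref{basic}\,(ii) give $u(H-A')\ge u+2-|A'|$, a contradiction. The claim holds.

\medskip
Fix a matching $M$ as in Claim 2. It misses exactly the vertices $z_x$ with $x$ in some set $R\subseteq A$ of singles. Let $Z_0=Z\setminus R$. Then $k(Z_0)=u$.

\claim3 $D\cap V\subseteq N[Z_0]$.

Suppose that $y\in(D\cap V)\setminus N[Z_0]$. By Claim 1, $y$ has two neighbors in $R$. There is an even $M$-alternating path from $z_b$ to $y$ for some $b\in R$. Choose a neighbor $x\in R\setminus\{b\}$ of $y$, and let $F=H_{Z\setminus\{x\}}=H_Z-z_x$.

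Since $M$ lies in $F$, the frame $Z\setminus\{x\}$ is tight and $D(F)\subseteq D$. The path lies in $F$, so $y\in D(F)$ and hence $x\in A(F)$. By Corollary~\ref{GEc}\,(iii), $D\cap V\subseteq D(F)$. Thus $Z\setminus\{x\}$ is admissible and contradicts the minimality of $|Z|$. The claim holds.

\claim4 \emph{Every edge $vv'\in M$ with $v,v'\in C\cap V$ has an end in $N[Z_0]$.}

Suppose not. Let $R'=R\cap N(\{v,v'\})$ and $Z'=(Z\setminus R')\cup\{v,v'\}$. Then $Z'$ is a frame; let $z$ be the new vertex of its pair $\{v,v'\}$. In $H_{Z'}$ the matching $M$ misses $|R\setminus R'|+1=k(Z')-u$ vertices. So $M$ is maximum there and $Z'$ is tight. The triangle $zvv'$ shows that $v,v'\in D(H_{Z'})$.

Let $y\in D\cap V$, and take an even $M$-alternating path in $H_Z$ from some $z_b$, $b\in R$, to $y$. Every second vertex of this path lies in $D$, so the path avoids $C$. If $b\notin R'$, it is a path of $H_{Z'}$. If $b\in R'$, say $bv\in E$, replace its first edge $z_bb$ by the path $zv'vb$. In both cases $y\in D(H_{Z'})$. So $Z'$ is admissible and contradicts the choice of $Z$. The claim holds.

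\medskip
Let $Z_0$ consist of $p$ pairs and a set $S$ of singles, so that $u=p+|S|$. By Claim 3,
$$|D\cap V|\le2rp+|N(S)\cap D\cap V|,$$
and every proper $D$-component contains a pair or a neighbor of $S$. As $M$ matches the vertices of $A\setminus S$ to distinct proper $D$-components,
$$|A\setminus S|\le p+|N(S)\cap D\cap V|.$$
Finally, $(C\cap V)\setminus S$ is a union of edges of $M$, and pairs have no neighbors in $C$. By Claim 4,
$$|(C\cap V)\setminus S|\le2|N(S)\cap C\cap V|.$$
Adding these, $|V|\le(2r+1)p+|S|+2r|S|=(2r+1)u$.
\end{proof}

\section{Results under the assumption $|V(H)|=O(r)$}\label{sec4}

Let $H=(V,E)$ have maximum degree at most $r$. For $X\subseteq V$, put
$$s(X)=r|X|-2e(X)=e(X,V\setminus X)+\sum_{v\in X}(r-d_H(v)),$$
and let $s(H)=s(V)$. Note that
\begin{equation}\label{small}
s(X)\ge|X|(r+1-|X|)\ge r\qquad\text{if }1\le|X|\le r .
\end{equation}
This section proves the following result.

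\begin{proposition}\label{dense}
For every $0<\varepsilon<1$ there is an $r_0$ with the following property. If $r\ge r_0$ and $H=(V,E)$ is a connected graph of maximum degree at most $r$ with $0<s(H)\le(1-\varepsilon)r$ and $|V|\le r/\varepsilon$, then $|V|\le2r\,u(H)+\varepsilon r$.
\end{proposition}

Suppose throughout this section that the proposition fails for some $\varepsilon$, and take a sequence of counterexamples $H$ with $r\to\infty$. All sets and matchings below depend on $r$, and asymptotic notation refers to this sequence. We pass to subsequences when needed, so each set we consider has size either $o(r)$ or $\Omega(r)$. Fix the constants
$$L=\lceil1/\varepsilon\rceil,\qquad\gamma=\frac{\varepsilon}{2L},\qquad\eta=\frac{\gamma}{40L^2}.$$
Then $|V|\le Lr$ and $u(H)\le L$.

\subsection{Subgraphs close to $K_{r+1}$ or $K_{r,r}$}

A \emph{block} is a set $B=X\cup X'$ such that $X$ and $X'$ are equal or disjoint, both have size $r+o(r)$, and all but $o(r^2)$ pairs in $X\times X'$ are adjacent. We call $X$ and $X'$ \emph{opposite sides} of $B$. The block is of \emph{clique type} if $X=X'$, and of \emph{bipartite type} otherwise. Fix a family of disjoint blocks which is as large as possible over all subsequences. It has at most $L$ members, and ``block'' now refers to a member of this family.

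We adjust the sides in two steps. First delete $o(r)$ vertices so that each remaining vertex has $r-o(r)$ neighbors in its opposite side, uniformly. Call these vertices \emph{typical}. Then, simultaneously for all sides $X$, add to $X$ every vertex with at least $0.7r$ neighbors in $X'$ and at most $\eta r$ neighbors outside $X'$. Only $o(r^2)$ edges join $X'$ to $V\setminus X$, so $o(r)$ vertices are added. Distinct sides remain disjoint, as all degrees are at most $r$. Each side $X$ now has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item Every vertex of $X$ has at least $0.7r$ neighbors in $X'$ and at most $\eta r$ neighbors outside $X'$.
\item Every vertex outside $X$ has at most $3r/4$ neighbors in $X'$ or at least $\eta r/2$ neighbors outside $X'$. In particular, it is non-adjacent to $\Omega(r)$ vertices of $X'$.
\end{enumerate}
An edge joining opposite sides of a block is \emph{inner}. Any other edge with an end in a block is \emph{stray}. By (P1) and the theorems of Hall and Dirac, we also have the following.
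\begin{enumerate}[label=(P3)]
\item Delete $o(r)$ vertices from a block. The remainder has a matching of inner edges which covers its smaller side (bipartite type) or misses at most one vertex (clique type).
\end{enumerate}
A matching with $o(r)$ stray edges is called \emph{clean}.

\begin{lemma}\label{stray}
\begin{enumerate}
\item In any matching, at most $10L$ stray edges meet a given block of bipartite type.
\item If $|J|=O(1)$ and $H-J$ has a perfect matching, then it has a clean one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $\nu_X$ be the largest size of a matching whose edges meet $X$ but not $X'$. By symmetry, it suffices to show that $|X'|-|X|+\nu_X\le L+4$.

Suppose not, and take such a matching $M$ of size $\max\{0,\,L+5-|X'|+|X|\}=o(r)$. It misses at least $L+5$ more vertices in $X'$ than in $X$. Choose an independent set $I$ of $L+1$ typical vertices of $X'$. Then $|N(I)\setminus X|=o(r)$. Extend $M$ greedily in $H-I$, covering each missed vertex $w\in N(I)\setminus X$ as follows.
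\begin{itemize}[itemsep=0pt]
\item If $w\in X'$, match it into $X$.
\item If $w\notin X'$ and $w$ has at least $\eta r/2$ neighbors outside $X'$, match it to one of them.
\item Otherwise $d_H(w)<4r/5$ by (P2). As $s(H)<r$, there are at most four such vertices. Each has degree at least $r-s(H)\ge\varepsilon r$, so we can match it to some free neighbor.
\end{itemize}
Now $M$ misses at least as many vertices in $X'\setminus I$ as in $X$. By (P3) it extends to a matching of $H-I$ covering $X$, and hence covering $N(I)$. So $u(H)\ge L+1$, a contradiction.

(ii). Take a perfect matching of $H-J$ with the fewest stray edges, and suppose it is not clean. By (i), it has $\Omega(r)$ edges $b_iw_i$ with $b_i\in B$ and $w_i\notin B$, for some block $B$ of clique type. If $b_ib_j\in E$, then $w_iw_j\notin E$, since otherwise switching would reduce the number of stray edges.

All but $o(r^2)$ pairs $b_i,b_j$ are adjacent. By Tur\'an's theorem, some $2(L+|J|)$ of the $b_i$ form a clique. The corresponding $w_i$ form an independent set $I$, and matching these $b_i$ among themselves shows that $\df(H-I)\le|J|$. Lemma~\ref{basic}\,(i) gives $u(H)>L$, a contradiction.
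\end{proof}

\subsection{Missed vertices in the blocks}

Let $V_B$ denote the union of the blocks.

\begin{lemma}\label{occupy}
There is an independent set $I_0$ such that $H-I_0$ has a perfect matching and $|V_B|\le2r|I_0\cap V_B|+o(r)$.
\end{lemma}

\begin{proof}
Form $H^*$ from $H$ by adding, for each block $B$, a vertex $z_B$ adjacent to all of $B$. Let $A=A(H^*)$; $D$-components in this proof are those of $H^*$, regarded as vertex sets. We have $\df(H^*)\le2L$. By Lemma~\ref{stray}\,(ii), the part in $H$ of any maximum matching of $H^*$ can be made clean, without changing the missed vertices or the edges at the vertices $z_B$.

Call a $D$-component $Q$ \emph{narrow} if $s(Q\cap V)<(1-\gamma)r$, and \emph{wide} otherwise. By \eqref{small}, at most $L$ wide components have $s(Q\cap V)<r$. So any $q$ wide components send at least
$$qr-L\gamma r-s(H)>(q-1)r$$
edges of $H$ to $A$, and have at least $q$ neighbors there. By Corollary~\ref{GEc}\,(ii), some maximum matching $M^*$ of $H^*$ misses vertices of narrow components only. We take $M^*$ clean, and call the components containing a missed vertex \emph{loose}. No edge of $M^*$ leaves a loose component.

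\claim1 \emph{If a side $X$ of a block $B$ has $|X\cap A|=\Omega(r)$, then $X\cup\{z_B\}\subseteq A$. In particular, no maximum matching of $H^*$ matches $z_B$ into $X$.}

As $M^*$ is clean, $X'$ contains a set $P$ of $\Omega(r)$ vertices from distinct $D$-components. Any vertex with two neighbors in $P$ lies in $A$. This applies to $z_B$ and to all typical vertices of $X$. Repeating the argument, we may take $|P|=r-o(r)$, and then $X\subseteq A$ by (P1). The claim holds.

\claim2 \emph{If $Q$ is narrow and $B$ is a block, then $|B\cap Q|\le1$ or $|B\setminus Q|\le1$. The latter holds if and only if $z_B\in Q$.}

Suppose the smaller of $B\cap Q$ and $B\setminus Q$ has $j\ge2$ vertices. These sets are joined by at least $0.6rj$ edges if $j\le r/10$, by (P1), and by $\Omega(r^2)$ edges otherwise. Both contradict $s(Q\cap V)<r$.

If $|B\setminus Q|\le1$, then $B\subseteq Q\cup A$. So $z_B\notin A$ by Theorem~\ref{GE}\,(iii), and $z_B\in Q$. Conversely, if $z_B\in Q$, then $B\subseteq Q\cup A$, and $|B\cap A|=o(r)$ by Claim 1. The claim holds.

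\medskip
Say that $B$ \emph{belongs} to a narrow component $Q$ if $z_B\in Q$. We now change $M^*$ inside each loose component $Q$ and build a set $J$.

\medskip\noindent{\bf Case 1}: \emph{some $v\in Q\cap V$ lies in no block belonging to $Q$.} Use a perfect matching of $H^*[Q]-v$, and put $v$ into $J$.

\medskip\noindent{\bf Case 2}: \emph{Case 1 fails, and two blocks of clique type belong to $Q$.} Let $B$ be one of them. Use a perfect matching of $H^*[Q]-z_B$, and call $B$ \emph{skipped}.

\medskip
After these changes $M^*$ is still maximum. We make it clean again and turn to the remaining loose components.

\medskip\noindent{\bf Case 3}: \emph{$Q\cap V$ is covered by the blocks belonging to $Q$, and at most one of these is of clique type.}

Within this case, replace these blocks and their sides by their intersections with $Q$. Every stray edge inside $Q$ meets a block of bipartite type. By Lemma~\ref{stray}\,(i) and (P1), these edges form a graph with matching number at most $10L^2$ and maximum degree at most $\eta r$. So there are at most $20L^2\eta r$ of them. Let $h(v)$ be $r$ minus the number of inner edges from $v$ to $Q$. Then
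\begin{equation}\label{waste}
\sum_{v\in Q\cap V}h(v)\le s(Q\cap V)+40L^2\eta r<r .
\end{equation}

Counting the inner edges of a block of bipartite type from both sides, \eqref{waste} shows that its sides have equal size. If a block had all possible inner edges, then \eqref{waste} would force these edges to form $K_{r,r}$ or $K_{r+1}$. This is impossible, as $H$ is connected and $s(H)>0$. So each block belonging to $Q$ has two distinct non-adjacent vertices on opposite sides.

Discard the edges of $M^*$ in $Q$. Take a maximal set $M_Q$ of edges of $H[Q\cap V]$ such that each joins two blocks of even order and no block meets two of them.
\begin{itemize}[itemsep=0pt]
\item If a block has odd order or meets $M_Q$, use (P3) to match all but one of its remaining vertices.
\item In every other block, put two non-adjacent vertices from opposite sides into $J$, and match the rest perfectly by (P3).
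\end{itemize}
By the maximality of $M_Q$, no edge joins two blocks of the second kind. This ends Case 3.

\medskip
Delete all vertices $z_B$. We obtain a clean matching $M$ of $H$ and an independent set $J$ of size $O(1)$. The vertices missed by $M$ are those of $J$, together with one further vertex $x_B$ in each block $B$ of some family $\mathcal B$. A block outside $\mathcal B$ is skipped or contains two vertices of $J$.

\claim3 \emph{For $B\in\mathcal B$, the side $X$ containing $x_B$ has $\Omega(r)$ vertices outside $N[J]$.}

Suppose $B$ belongs to a loose component $Q$. Vertices of $J\setminus Q$ have no neighbors in $X\cap Q$. In Case 1, $J\cap Q$ is one vertex outside $B$, and (P2) applies. In Case 2, $J\cap Q=\emptyset$. In Case 3, $J\cap Q$ consists of at most $2L$ vertices of other blocks, which by (P1) have at most $2L\eta r<r/2$ neighbors in $X$.

Otherwise, $X$ meets each loose component in at most one vertex by Claim 2, and $|X\cap A|=o(r)$ by Claim 1. As $N[J]$ lies in the union of $A$ and the loose components, the claim holds.

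\medskip
For each $B\in\mathcal B$ in turn, choose a typical vertex $y_B\notin N[J]$ on the side of $x_B$, covered by an inner edge of $M$. A typical vertex has $o(r)$ neighbors outside its block, so the $y_B$ can be chosen pairwise non-adjacent. By (P3), the inner edges of $M$ in $B$ can be rearranged to miss $y_B$ instead of $x_B$.

Thus $I_0=J\cup\{y_B:B\in\mathcal B\}$ is independent, $H-I_0$ has a perfect matching, and $I_0$ meets every block which is not skipped. Each block has at most $2r+o(r)$ vertices. So does the union of a skipped block and a second block of clique type in its component. The result follows.
\end{proof}

\subsection{The vertices outside the blocks}

Let $I\supseteq I_0$ be maximal subject to $I$ being independent and $H-I$ having a perfect matching. Then $|I|\le u(H)\le L$. Let $M$ be a clean perfect matching of $H-I$, and let $W_0$ be the union of the edges of $M$ disjoint from $V_B$. Then $|V|=|V_B|+|W_0|+o(r)$ and $s(W_0)=o(r^2)$.

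The partition used in the next proof is a simple form of the decomposition into robust components of K\"uhn, Lo, Osthus and Staden \cite{KLOS}.

\begin{lemma}\label{half}
$|W_0|\le2|N(I)\cap W_0|+o(r)$.
\end{lemma}

\begin{proof}
We may assume $|W_0|=\Omega(r)$. Write $X\approx Y$ if $X$ and $Y$ differ in $o(r)$ vertices. Call $X$ \emph{closed} if it is a union of edges of $M$ and $s(X)=o(r^2)$. A closed set of size $\Omega(r)$ has at least $r-o(r)$ vertices. Partition $W_0$ into as many closed sets of size $\Omega(r)$ as possible, over all subsequences. It suffices to prove the inequality for each part $W$. By maximality:

\begin{itemize}
\item[$(*)$] If $X\subseteq W$ is joined to $W\setminus X$ by $o(r^2)$ edges of $H$ and $o(r)$ edges of $M$, then $X\approx\emptyset$ or $X\approx W$.
\end{itemize}

Let $F=W\setminus N(I)$, and suppose that $|F|\ge|W|/2+\Omega(r)$. A \emph{splitting} is a partition $(W_1,W_2)$ of $W$ which separates the ends of each edge of $M$ in $W$ and has $e(W_1)+e(W_2)=o(r^2)$. Define a graph $\Gamma$ on $W$ and a number $d$ as follows.
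\begin{itemize}[itemsep=0pt]
\item If a splitting exists along some subsequence, fix one. Let $\Gamma$ consist of the non-adjacent pairs between $W_1$ and $W_2$, and let $d=|W|/2-r$.
\item Otherwise let $\Gamma$ be the complement of $H[W]$, and let $d=|W|-r$.
\end{itemize}
In both cases $\sum_{v\in W}|d_\Gamma(v)-d|=o(r^2)$. If $d=o(r)$, then $W$ could be added to our family of blocks. So $d=\Omega(r)$, and
$$2e_\Gamma(F)\ge\sum_{v\in F}d_\Gamma(v)-\sum_{v\in W\setminus F}d_\Gamma(v)=\Omega(r^2).$$
Thus $\Omega(r)$ vertices of $F$ have $\Omega(r)$ $\Gamma$-neighbors in $F$. Among them choose a vertex $a$ whose mate $a'$ in $M$ has $r-o(r)$ neighbors in $W$. If there is a splitting, we may also require that $a\in W_1$ and that $a'$ has $r-o(r)$ neighbors in $W_1$.

Let $D=D(H[W]-a)$ and $U=A(H[W]-a)\cup\{a\}$. By Theorem~\ref{GE}, $M$ matches $U$ bijectively to the $D$-components $Q$ of $H[W]-a$, and $U\cup D$ is a union of edges of $M$. Since $\sum_Q s(Q)\le e(U,D)+s(W)$, counting the edges at $U$ gives
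\begin{equation}\label{count}
\sum_Q(s(Q)-r)+2e(U)+e(U,W\setminus(U\cup D))\le s(W)=o(r^2).
\end{equation}
By \eqref{small}, at most $L$ terms $s(Q)-r$ are negative, and each is at least $-r$. Hence $e(U)=o(r^2)$ and $U\cup D$ is closed. It contains all neighbors of $a'$ in $W$, so $U\cup D\approx W$ by $(*)$.

\claim1 \emph{$D$ contains all but $o(r)$ of the $\Gamma$-neighbors of $a$.}

Suppose first that some $Q$ has more than $r/2$ vertices. Then $s(Q)=o(r^2)$ by \eqref{count}, and only one edge of $M$ leaves $Q$. So $Q\approx W$ by $(*)$, and we are done.

Suppose there is no such $Q$. If $3\le|Q|\le r/2$, then $s(Q)-r\ge|Q|r/6$ by \eqref{small}. By \eqref{count}, the components with more than one vertex contain $o(r)$ vertices in total. So $(U,D)$ becomes a splitting after changing $o(r)$ vertices, and a splitting $(W_1,W_2)$ was fixed above. The set $(U\cap W_1)\cup(D\cap W_2)$ satisfies the hypothesis of $(*)$ and contains $r-o(r)$ neighbors of $a'$. Hence it is $\approx W$, and $D\approx W_2$. The claim holds.

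\medskip
By Claim 1, some $b\in D\cap F$ is non-adjacent to $a$. Then $I\cup\{a,b\}$ is independent and $H[W]-a-b$ has a perfect matching. This contradicts the maximality of $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
Let $k=|I\cap V_B|$. By (P1), $|N(I)\cap W_0|\le r(|I|-k)+\eta rk$. Lemmas~\ref{occupy} and~\ref{half} give
$$|V|\le2rk+2r(|I|-k)+2\eta Lr+o(r)\le2r\,u(H)+\varepsilon r$$
for large $r$. This contradicts the choice of the graphs $H$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec5}

Let $\lambda\ge2r+1$, and apply Theorem~\ref{structure} to $G$. Write $n_i=|V(H_i)|$, $u_i=u(H_i)$ and $s_i=s(H_i)$. For every $i$,
\begin{equation}\label{weak}
n_i\le(2r+1)u_i+2r .
\end{equation}
If $A=\emptyset$, this already gives $u(G)\ge(n-2r)/\lambda$.

Assume $A\ne\emptyset$. Then $s_i$ is the number of edges from $H_i$ to $A$, so $s_i>0$ and $\sum_is_i\le r|A|$. It suffices to prove that
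\begin{equation}\label{goal}
n_i\le\lambda u_i+\frac{\lambda-1}{r}\,s_i\qquad\text{for every }i,
\end{equation}
for then $n\le|A|+\lambda\sum_iu_i+(\lambda-1)|A|=\lambda u(G)$.

If $s_i\ge r$, then \eqref{goal} follows from \eqref{weak}. Taking $\lambda=2r+1$ proves (iii).

Now let $0<s_i<r$. The numbers $s(K_{2t})=2t(r+1-2t)$ and $s(K_{t,t})=2t(r-t)$ are never strictly between $0$ and $r$. So $u_i\ge1$ by Theorem~\ref{sumner}, and Theorem~\ref{structure} gives $n_i\le4ru_i$. Taking $\lambda=4r$ proves (ii).

For (i), it is enough to treat $\lambda=(2+6\varepsilon)r$ with $0<\varepsilon\le1/10$ and $r$ large. There are three cases.
\begin{itemize}[itemsep=0pt]
\item If $s_i>(1-\varepsilon)r$, then $(\lambda-1)s_i/r\ge2r$, and \eqref{weak} gives \eqref{goal}.
\item If $n_i>r/\varepsilon$, then \eqref{weak} gives $(1-2\varepsilon)n_i\le(2r+1)u_i$, so $n_i\le\lambda u_i$.
\item Otherwise Proposition~\ref{dense} gives $n_i\le2ru_i+\varepsilon r\le\lambda u_i$, as $u_i\ge1$.
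\end{itemize}
Hence Theorem~\ref{main} holds.\qed

\section{Proof of Theorem~\ref{examples}}\label{sec6}

Let $E_0$ be a set of edges of $K_{t,t}$, which we call the \emph{core}. For each $ab\in E_0$, add a copy of $K_{r-1,r}$ and join each vertex of its larger class to exactly one of $a$ and $b$. Then delete any subset of $E_0$. The resulting graph is an \emph{expansion} of $K_{t,t}$ at $E_0$. It is triangle-free and has $2t+(2r-1)|E_0|$ vertices.

\begin{lemma}\label{expansion}
Every expansion $J$ of $K_{t,t}$ at $E_0$ has $u(J)\le|E_0|$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal matching. For $e\in E_0$, let $k_e\in\{0,1,2\}$ be the number of edges of $M$ between the core and the copy added for $e$. The rest of this copy is $K_{r-1,r-k_e}$, so $M$ misses exactly $|k_e-1|$ of its vertices.

Suppose that $M$ misses core vertices $a$ and $b$ from different classes. Then $ab$ is a deleted edge of $E_0$ and $k_{ab}=0$. So $M$ misses a vertex in the larger class of the copy for $ab$. That vertex is adjacent to $a$ or $b$, a contradiction.

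Hence the missed core vertices lie in one class. Core edges of $M$, and copies with $k_e=2$, cover equally many vertices in the two classes. So $M$ misses at most $|\{e:k_e=1\}|$ core vertices, and at most $|E_0|$ vertices in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Let $J$ be a connected graph with $s\ge2$ vertices of degree $r-1$ and all others of degree $r$. We join copies of $J$ through a small set of vertices, as is usual in constructions of regular graphs with small matching number (see \cite{OW}).

Take a connected bipartite graph with a class $A$ of vertices of degree $r$ and a class of $r|A|/s$ vertices of degree $s$. There are infinitely many such graphs. Replace each vertex of the second class by a copy of $J$, attaching its $s$ edges to distinct vertices of degree $r-1$. The resulting graph $G$ is connected and $r$-regular, and it is triangle-free if $J$ is. By Lemma~\ref{basic}\,(ii), $u(G)\le|A|+u(G-A)$, so
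\begin{equation}\label{ratio}
\frac{u(G)}{|V(G)|}\le\frac{s+r\,u(J)}{s+r|V(J)|}.
\end{equation}

Let $t=\lceil r/2\rceil$, and expand $K_{t,t}$ at a perfect matching $E_0=\{a_ib_i:1\le i\le t\}$. In the $i$th copy, join $t$ vertices to $a_i$ and $r-t$ vertices to $b_i$. Whichever edges of $E_0$ we delete, the graph $J$ is connected, $|V(J)|=(2r+1)t$, and $u(J)\le t$ by Lemma~\ref{expansion}.

If $r$ is even, delete only $a_1b_1$. Then $a_1$ and $b_1$ have degree $r-1$ and all other vertices have degree $r$, so $s=2$.

If $r$ is odd, delete all of $E_0$. Then $b_1,\dots,b_t$ have degree $r-1$ and all other vertices have degree $r$, so $s=t$.

In both cases the right side of \eqref{ratio} is at most $1/\mu_r$.
\end{proof}

For example, let $r=8$ and let the bipartite graph be the subdivision of an $8$-regular graph on $17$ vertices. Then $n=4641$ and $u(G)\le289$. Hence $\gamma_e(G)\ge2176>\frac{15}{32}n+\frac12$.

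\section{Remarks and Problems}

Lemma~\ref{expansion} also gives counterexamples of odd degree. Let $r=9m$ with $m\ge2$. Partition the vertices of $K_{3m,3m}$ into $2m$ paths on three vertices, and let $E_0$ be the set of their edges. Join $6m$ vertices of each copy to the end of the path and $3m$ to its center, and delete one edge of $E_0$. Then $s=2$, $|V(J)|=8mr+2m$ and $u(J)\le4m$, so \eqref{ratio} gives $\lambda(r)>2r$. We do not know whether Conjecture~\ref{conj} holds for $4\le r\le7$, or whether it fails for every large odd $r$.

The proof of Proposition~\ref{dense} gives no explicit $r_0$, and we have not determined the second-order term of $\lambda(r)$. Theorems~\ref{main}\,(iii) and~\ref{examples} suggest the following question.

\begin{problem}
Is $\lambda(r)\le2r+1$ for every $r$?
\end{problem}

For even $r$ this would be sharp up to an additive $8/r$. By Theorem~\ref{structure} and Section~\ref{sec5}, it would suffice to prove that $|V(H)|\le(2r+1)u(H)+2s(H)$ for critical graphs $H$ with $0<s(H)<r$ and $u(H)<2r$.

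Finally, our counterexamples contain $5$-cycles and have edge cuts of size $2$.

\begin{problem}
Does Conjecture~\ref{conj} hold for bipartite graphs? Does it hold for $r$-edge-connected graphs?
\end{problem}

\end{document}
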